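\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathbf U}
\newcommand{\bD}{\mathbf D}
\newcommand{\Diff}{\mathrm{Diff}(\C,0)}
\newcommand{\Ctop}{$\mathcal C^0$}
\newcommand{\Cex}{$\mathcal C^{\mathrm{ex}}$}
\newcommand{\df}[1]{\textbf{#1}}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\title[Complete families of foliation germs]{Complete families of holomorphic foliation germs: a direct proof}
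\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F75; Secondary 32M25, 32S65}
\keywords{Holomorphic foliations, singularities, holonomy, complete families.}

\begin{document}

\begin{abstract}
Mar\'in, Mattei and Salem proved that the topological classes of plane foliation germs with the semi-local invariants of a given tame germ all occur in one finite dimensional family, through which equisingular families factorize. We prove this theorem without deformation theory and without any previous description of the moduli space. An equisingular family is determined by a holomorphic map to a product of abelian groups, and the factorization is a linear projection of the logarithm of that map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mar\'in, Mattei and Salem classified generic singular foliation germs on $(\C^2,0)$ up to homeomorphism in three papers. The first one \cite{MMS1} computes the moduli space for fixed semi-local invariants, the second one \cite{MMS2} constructs universal deformations, and the third one \cite{MMS3} combines them to obtain complete families. Our purpose is to give a short proof of the main theorem of \cite{MMS3} that bypasses both the computation of the moduli space and the theory of universal deformations.

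All our foliation germs $\F$ are \df{generalized curves}: the foliation $\F^\sharp$ given by the minimal reduction of singularities has no saddle-node. The exceptional divisor $\E_\F$ is a non-empty curve. Dicritical components and nodal singularities are allowed. Homeomorphisms between divisors preserve the orientation, and a \df{\Ctop-conjugacy} is a homeomorphism that maps leaves to leaves and preserves the orientations of the leaves and of the ambient space.

A germ $\G$ has the \df{same SL-type} as $\F$ if some homeomorphism $f:\E_\F\to\E_\G$ respects
\begin{enumerate}[(SL1)]
\item the singular sets of $\F^\sharp$ and $\G^\sharp$ and the intersection numbers of the components,
\item the Camacho--Sad indices along the invariant components,
\item the holonomy representation of each invariant component, up to conjugation in $\Diff$.
\end{enumerate}
The isotopy class, relative to the singular set, of a homeomorphism satisfying (SL1) is a \df{marking} of $\G$. The marked foliation is \df{of type $\F$} when (SL2) and (SL3) also hold. The markings of $\F$ itself form the \df{mapping class group} $\mathrm{Mcg}(\F)$. It is countable, being a finite extension of a product of mapping class groups of punctured spheres.

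Equisingular families are defined in \S\ref{families}, finite type foliations in \S\ref{criterion} and tame foliations in \S\ref{tame}.

\begin{thmm}[{\cite[Theorem A]{MMS3}}]\label{A}
Let $\F$ be tame. One can find an integer $\tau\ge0$, a discrete group $\bD$ which is a quotient of a finite product of totally disconnected subgroups of $\mathbb U(1)$, and an equisingular family $\F_\U$ over $\U=\C^\tau\times\bD$ with the following properties.
\begin{enumerate}
\item Every germ with the same SL-type as $\F$ is \Ctop-conjugated to a fiber of $\F_\U$.
\item Let $\G_P$ be an equisingular family over a connected and simply connected complex manifold $P$. Suppose that the fibers $\G_P(t_0)$ and $\F_\U(u_0)$ are \Ctop-conjugated. Then there is a holomorphic map $\lambda:P\to\U$, with $\lambda(t_0)=u_0$, such that $\G_P$ and $\lambda^*\F_\U$ have \Ctop-conjugated germs at every point of $P$.
\item A group $\Z^p$ acts holomorphically on $\U$, and a subgroup $\mathbf I\subset\mathrm{Mcg}(\F)$ acts on $\U/\Z^p$, in such a way that $\F_\U(u_1)$ and $\F_\U(u_2)$ are \Ctop-conjugated exactly when the images of $u_1$ and $u_2$ in $\U/\Z^p$ lie in one $\mathbf I$-orbit. In particular each topological class occurs for at most countably many parameters.
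\end{enumerate}
\end{thmm}

As in \cite{MMS3}, we first prove a marked statement. It concerns excellent conjugacies, or \df{\Cex-conjugacies}, which lift to the reductions (\S\ref{families}). Between marked objects they are required to respect the markings.

\begin{thmm}\label{B}
Let $\F$ be of finite type. There are $\U=\C^\tau\times\bD$ as above, a finitely generated subgroup $\Gamma\subset\C^\tau$ and a marked equisingular family $\F_\U$ with the following properties.
\begin{enumerate}
\item The map $u\mapsto\F_\U(u)$ induces a bijection from $\U/\Gamma$ onto the set of \Cex-conjugacy classes of marked foliations of type $\F$.
\item Let $\G_P$ be a marked equisingular family over a connected complex manifold $P$ with $H_1(P,\Z)=0$. Suppose that $\G_P(t_0)$ and $\F_\U(u_0)$ are \Cex-conjugated. Then exactly one holomorphic map $\lambda:P\to\U$, with $\lambda(t_0)=u_0$, is such that $\G_P$ and $\lambda^*\F_\U$ have \Cex-conjugated germs at every point of $P$.
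\end{enumerate}
\end{thmm}

This corresponds to \cite[Theorem D]{MMS1} and \cite[Theorem C]{MMS3}, without their formula for $\tau$, which Theorem~\ref{A} does not involve.

The proof in \cite{MMS3} starts from the moduli space and the family of \cite{MMS1}. It computes the Kodaira--Spencer map of that family at every point and deduces universality from \cite{MMS2}, where the deformation functor is represented. It then transports universal deformations along conjugacies in order to obtain and to glue local factorizations.

We never regard a family as a deformation of one of its fibers. Instead, we compare every family with the one fixed germ $\F$, along each invariant component of the divisor. The discrepancies at certain corners form a holomorphic map $g$ from the parameter space to an abelian group $S$, and $g$ determines the family. Locally $g=g(t_0)\exp v$, with $v$ a vector valued holomorphic function. A change of comparison removes the part of $v$ lying in a fixed linear subspace, and what remains gives $\lambda$. This computation (Lemma~\ref{local}) is the same at every point of $\U$.

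Several ingredients have earlier sources. The description by cocycles, the elimination of periodic corners and the plumbing construction come from \cite{MMS1}. The exponential is used in \cite{MMS2} to linearize the cocycles of deformations. The use of countability and of $H_1(P,\Z)=0$ to glue local factorizations comes from \cite{MMS3}. The local analysis follows Mattei and Moussu \cite{MaMo}, and conjugacies at nodal corners and dicritical components were built in \cite{MM1,MM2}. We prove what we need of all this. Our contribution is the direct argument above, together with a construction of conjugacies by retractions that replaces the good trivializing systems of \cite{MMS2}.

The only result that we import from this series is the lifting theorem for topological conjugacies, Theorem~\ref{excellence}. It serves, as in \cite{MMS3}, to pass from Theorem~\ref{B} to Theorem~\ref{A}. The other external results are classical: local normal forms, the index formula, centralizers in $\Diff$, and the blow-down criterion of Nakano and Fujiki.

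In Section~\ref{S2} we attach a cocycle to a family and show that it determines the family. In Section~\ref{S3} we construct $\F_\U$ and prove Theorem~\ref{B}. Theorem~\ref{A} is deduced in Section~\ref{tame}.

\section{The cocycle of an equisingular family}\label{S2}

\subsection{Equisingular families and frames}\label{families}

We fix $\F$, we write $\E=\E_\F$, and we denote by $\Sigma$ the singular set of $\F^\sharp$. The dual graph of $\E$ is a tree. The dicritical components are pairwise disjoint, do not meet $\Sigma$ and are transverse to $\F^\sharp$. A \df{corner} is the intersection point of two invariant components, called its branches. A singular point is \df{nodal} if its index is a positive real number, necessarily irrational.

A \df{family} $\G_P$ over a complex manifold $P$ consists of a holomorphic submersion onto $P$ with two-dimensional fibers, a holomorphic section, and a germ along the section of a foliation by curves. The foliation is tangent to the fibers and singular exactly on the section. Families are pulled back by base change. The family is \df{equisingular} if, locally on $P$:
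\begin{enumerate}[(a)]
\item a sequence of blow-ups with centers \'etale over $P$ induces the minimal reduction in each fiber, and the singular set of the resulting foliation is \'etale over $P$;
\item the Camacho--Sad indices are constant;
\item the holonomy representation of each invariant component is conjugated to a constant one by a germ that depends holomorphically on the parameter.
\end{enumerate}
All families below are equisingular. A single foliation is a family over a point.

The divisors of the fibers form a locally trivial topological bundle, and a marking of the family is a locally constant choice of markings of the fibers. If $P$ is connected and one marked fiber is of type $\F$, then all are, by (b) and (c); we say that the family is of type $\F$. If $P$ is also simply connected, every marking of one fiber extends to the family.

Conjugacies of families commute with the projections to $P$. A \Ctop-conjugacy is \df{excellent} if it lifts to a homeomorphism germ along the exceptional divisors that is holomorphic at all singular points other than the nodal corners.

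In the rest of this section families are germs at a point $t_0\in P$, and we write $\G$ for $\G_P$. We work in the total space of the reduction, along the divisor of the fiber over $t_0$. Its components and singular points are named after those of $\E$ by means of the marking. All maps between families are maps over $P$, and holomorphy includes the dependence on $t\in P$.

Let $D$ be an invariant component. For $m\in D\setminus\Sigma$ let $T_m$ be the germ at $m$ of the space of leaves. It is a copy of $(\C\times P,(0,t_0))$, in which the divisor is $\{0\}\times P$. A path in $D\setminus\Sigma$ defines a holonomy isomorphism between the spaces $T_m$ at its ends.

\begin{defin}
Let $f$ be a homeomorphism between invariant components of two families, respecting the singular points. A \df{transverse isomorphism} over $f$ is a collection of biholomorphisms $c_m:T_m\to T_{f(m)}$ that preserve $\{0\}\times P$ and commute with holonomy. A \df{frame} of a marked family $\G$ is a collection $c=(c_D)$ of transverse isomorphisms from the constant family $\F\times P$ to $\G$, over the marking, one for each invariant component $D$.
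\end{defin}

A transverse isomorphism is determined by one germ $c_m$, which may be any germ conjugating the two holonomy representations. So every family of type $\F$ has a frame, by (SL3) and (c). An isotopy of $f$ relative to $\Sigma$ carries $c$ along: one composes $c_m$ with the holonomy of the track of $f(m)$.

\begin{obs}\label{exc}
An excellent conjugacy $\Phi$ between two foliations respects (SL1)--(SL3), and it induces a transverse isomorphism along each invariant component $D$. Indeed, it preserves intersection numbers, and it preserves the indices wherever it is holomorphic. The indices along $D$ add up to $D\cdot D$ \cite{CS}, and the two indices at a corner are inverse to each other. By induction from the ends of the dual tree, the indices at nodal corners are preserved too. Since $D\cdot D<0$, some singular point of $D$ is not nodal. The transverse maps induced by $\Phi$ are holomorphic near that point, hence along all of $D\setminus\Sigma$ by holonomy.
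\end{obs}

\subsection{Local conjugacies}

Let $s\in D$ be a singular point of index $\alpha$ along $D$. In suitable coordinates the foliation is generated by
\begin{equation}\label{X}
X=x\,\partial_x+\alpha y\,\bigl(1+xA(x,y,t)\bigr)\,\partial_y,\qquad D=\{y=0\}.
\end{equation}
To get this form one straightens the two separatrices, divides by a unit and linearizes the restriction to $\{x=0\}$. If $s$ is nodal we take $A=0$, by Poincar\'e's theorem. These classical normalizations (see \cite{IY}) are holomorphic in $t$, as $\alpha$ is constant. If $s$ is a corner, its other branch is $\{x=0\}$.

A \df{local conjugacy} at $s$ is a germ of biholomorphism $\phi$ between two families that respects the foliations and $D$. It induces a transverse isomorphism $[\phi]$ along a punctured disc of $D$ around $s$. We say that $\phi$ \df{realizes} a transverse isomorphism $c$ over $f$ if, for $m\in D$ near $s$, the germ $[\phi]_m$ is $c_m$ followed by the holonomy of a path in a small punctured disc around $f(s)$. This relation is compatible with composition, with inversion and with isotopies of $f$.

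\begin{lema}\label{loc}
Consider two families with the same index at $s$, both written in the form \eqref{X}.
\begin{enumerate}[(a)]
\item A germ that conjugates their local holonomies on a transversal $\{x=\varepsilon\}$ extends to a unique local conjugacy preserving $x$. So every transverse isomorphism is realized at $s$ by a local conjugacy.
\item Let $s$ be a corner with branches $D,D'$. A local automorphism that realizes the identity along $D$ also realizes the identity along $D'$.
\item Let $s$ be a nodal corner. Any two transverse isomorphisms, along $D$ and along $D'$, are realized by one germ of \Ctop-conjugacy, holomorphic at the points of $(D\cup D')\setminus\{s\}$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) We follow \cite{MaMo}. Lifting paths to the leaves extends the germ, uniquely, to a holomorphic conjugacy $(x,y)\mapsto(x,Y(x,y,t))$ along $\{y=0,\ 0<|x|\le\varepsilon\}$. If $s$ is nodal, the holonomy is an irrational rotation, so that $Y=a(t)y$ and we are done.

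Otherwise choose $\omega\in\C$ with $\operatorname{Re}\omega>0>\operatorname{Re}(\alpha\omega)$. Starting from $(x,y)$, with $x\neq0$ and $y$ small, follow the real flow of $\omega X$ until $|x|=\varepsilon$. As $|x|$ grows exponentially, the integral of $|xA|$ along the way is uniformly bounded. So the ordinate at time $r$ is $ye^{\alpha\omega r+O(1)}$, and it stays $O(|y|)$. Now apply the conjugacy near the circle $|x|=\varepsilon$, which multiplies the ordinate by $e^{O(1)}$. Then flow back for the same time in the second family, where the same estimate holds. This defines $Y$ for $0<|x|\le\varepsilon$ and $|y|$ smaller than a fixed constant, with $Y/y=e^{O(1)}$. By Riemann's theorem $Y/y$ extends to a unit.

(b) Let $\theta$ be the automorphism, and write $x\circ\theta=xe^{\nu}$ with $\nu$ holomorphic. The map
\[
m\longmapsto\exp\bigl(-\nu(m)X\bigr)\bigl(\theta(m)\bigr)
\]
is a local automorphism that preserves $x$ and induces a power of the local holonomy on $\{x=\varepsilon\}$. Adding a multiple of $2\pi i$ to $\nu$ makes this power trivial, and then the map is the identity by (a). Thus $\theta(m)=\exp(\nu(m)X)(m)$. So $\theta$ slides each point in its leaf, along a path that depends continuously on the point, and it induces holonomy maps along $D'$ as well.

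(c) Both families are linear. By the proof of (a), the first transverse isomorphism is realized by a map $(x,a_0(t)y)$ and the second one by a map $(b(t)x,y)$. Composing with the flow of $X$, we replace the latter by $(x,a_1(t)y)$, where $a_1=b^{-\alpha}$. The function $\rho=\log|y|-\alpha\log|x|$ is constant on the leaves; it equals $-\infty$ on $D\setminus\{s\}$ and $+\infty$ on $D'\setminus\{s\}$. Take $\chi:\R\to[0,1]$ smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with small derivative. Fix logarithms of $a_0,a_1$ and put
\[
\phi(x,y)=\bigl(x,\ a_0^{1-\chi(\rho)}a_1^{\chi(\rho)}\,y\bigr).
\]
On each leaf $\phi$ is a diagonal linear map, so it sends leaves to leaves. It transforms $\rho$ by an increasing homeomorphism of $\R$, and the factor multiplying $y$ is bounded above and away from zero. Hence $\phi$ is a homeomorphism. It coincides with the two linear maps along the punctured branches.
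\end{proof}

\subsection{Finite type and a conjugacy criterion}\label{criterion}

Let $H_D$ be the holonomy group of $\F^\sharp$ along $D$, and $h_{D,s}$ the local holonomy around $s\in D\cap\Sigma$. A non-nodal corner is \df{red} if $h_{D,s}$ is not periodic. This does not depend on the branch: a periodic germ is linearizable, so by Lemma~\ref{loc}(a) the singularity is then linear with rational index.

Delete from the dual tree the dicritical vertices, their edges, and the edges given by nodal corners. The remaining trees are the \df{cut-components}.

\begin{defin}[{\cite{MMS1}, \cite[\S5]{MMS2}}]
The germ $\F$ is of \df{finite type} if each cut-component contains a non-empty subtree, its \df{core}, such that:
\begin{enumerate}[(i)]
\item the edges of the core are exactly the red corners of the cut-component;
\item for each vertex $D$ outside the core, $H_D$ is generated by $h_{D,s}$, where $s$ is the corner of $D$ that leads to the core.
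\end{enumerate}
\end{defin}

From now on $\F$ is of finite type. For a red corner $s$ let $S_s(P)$ be the group of local automorphisms of $\F\times P$ at $s$, modulo those that realize the identity. By Lemma~\ref{loc}(a) and (b), for \emph{either} branch $D$ we have
\begin{equation}\label{Ss}
S_s(P)\simeq\{\text{holomorphic families over $(P,t_0)$ of germs commuting with }h_{D,s}\}\big/\langle h_{D,s}\rangle .
\end{equation}
Let $S(P)$ be the product of the groups $S_s(P)$ over all red corners. We write $S_s$ and $S$ when $P$ is a point.

Order once and for all the branches $D,D'$ of each red corner $s$. Given a frame $c$ of a family $\G$ of type $\F$, choose local conjugacies $\phi_D,\phi_{D'}$ from $\F\times P$ to $\G$ at $s$ that realize $c_D$ and $c_{D'}$. The class
\[
g_s=\phi_D^{-1}\circ\phi_{D'}\in S_s(P)
\]
does not depend on these choices. We call $g=(g_s)\in S(P)$ the \df{cocycle} of the frame. Frames and cocycles are compatible with pull-back.

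\begin{prop}\label{crit}
If two marked family germs $\G,\G'$ of type $\F$ have frames with the same cocycle, then they are \Cex-conjugated.
\end{prop}

\begin{proof}
Let $c,c'$ be the frames, and let $f$ be the homeomorphism between the two divisors given by the markings. Each $b_D=c'_D\circ c_D^{-1}$ is a transverse isomorphism from $\G$ to $\G'$ over $f$. Call a point \emph{special} if it is singular or lies on two components.

\smallskip
\textit{-Step 1: special points.} After changing some of the $b_D$, we find at each special point $p$ a conjugacy $\phi_p$ that realizes $b_D$ for every invariant $D$ through $p$.

At a red corner, $\phi'_D\circ\phi_D^{-1}$ realizes $b_D$. As the cocycles are equal, it also realizes $b_{D'}$.

We treat the other corners of a cut-component by moving away from the core. Let $D$ be outside the core and let $s=D\cap D'$ lead to the core, $b_{D'}$ being already fixed. Take a local conjugacy $\phi_s$ realizing $b_{D'}$. Along $D$ it conjugates the local holonomies at $s$. For both families, the holonomy of any loop of $D\setminus\Sigma$ is a power of the local holonomy at $s$, with the same exponent as for $\F$. Hence $\phi_s$ conjugates the whole holonomy representations of $D$. We replace $b_D$ by a transverse isomorphism realized by $\phi_s$.

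All the $b_D$ are now fixed. We apply Lemma~\ref{loc}(c) at the nodal corners, and Lemma~\ref{loc}(a) at the singular points that are not corners. Finally, suppose that $D$ meets a dicritical component at $p$. In both families take coordinates in which the leaves are $\{y=\mathrm{const}\}$, $D=\{y=0\}$, and the dicritical component is $\{x=0\}$. Put $\phi_p(x,y)=(x,(b_D)_p(y))$.

\smallskip
\textit{-Step 2: invariant components.} By an isotopy fixing the special points, we may assume that $f=\phi_p$ on $D$ near each special point $p\in D$. If $p$ is regular, then $[\phi_p]=b_D$ near $p$. If $p$ is singular, the two differ by a power of the local holonomy. We remove this power by a further isotopy, which rotates a small disc around $p$ by the corresponding number of full turns.

Choose small disjoint closed discs $\Delta_p\subset D$ around the special points, near which $f=\phi_p$ and $[\phi_p]=b_D$. Let $r$ be a smooth retraction onto $D$ of a neighborhood of $D$ in the total space of $\G$. Using a partition of unity, choose such a retraction $r'$ for $\G'$ that equals $\phi_p\circ r\circ\phi_p^{-1}$ near each circle $f(\partial\Delta_p)$.

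Near $m\in D\setminus\Sigma$, the map $r$ and the projection to $T_m$ form a coordinate system, and likewise for $\G'$. In these coordinates define
\[
\Phi=f\times(b_D)_m .
\]
Since $b_D$ commutes with holonomy, these germs agree and give a conjugacy along $D\setminus\Sigma$. Near $\partial\Delta_p$ we have $r'\circ\phi_p=f\circ r$ and $[\phi_p]=b_D$, so $\Phi=\phi_p$ there. We keep $\Phi$ outside the discs and use $\phi_p$ along $\Delta_p$.

\smallskip
\textit{-Step 3: dicritical components.} Let $D$ be dicritical, and let $\mathcal D,\mathcal D'$ be the corresponding hypersurfaces in the two total spaces. The leaves are transverse to them. So we may smoothly identify neighborhoods of $\mathcal D,\mathcal D'$ with neighborhoods of the zero sections in their normal bundles $N,N'$, the leaves becoming the fibers.

Choose a diffeomorphism $\mathcal D\to\mathcal D'$ over $P$ that equals $\phi_p$ near each special point $p\in D$, and is isotopic to $f$ on $D$ relative to these points. As $N$ and $N'$ have the same degree, it lifts to a smooth $\C$-linear isomorphism $L:N\to N'$. Multiplying $L$ by a nowhere vanishing function, we arrange that $L$ is the fiberwise linear part of $\phi_p$ near each $p$. With cut-off functions $\chi_p$ on $\mathcal D$, equal to $1$ near $p$ and of small support, put
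\[
\Phi=L+\sum_p\chi_p\,(\phi_p-L).
\]
This map has linear part $L$, so it is a germ of diffeomorphism along $D$. It sends leaves to leaves and equals $\phi_p$ near $p$.

\smallskip
The maps of Steps 2 and 3 glue to a local homeomorphism along the compact divisor over $t_0$, on which it is bijective and isotopic to $f$. Hence it is a germ of homeomorphism. It respects the exceptional divisors of the families, so it descends to the required conjugacy.
\end{proof}

\section{The complete family and its factorization properties}\label{S3}

\subsection{Logarithms of cocycles}

Let $h\in\Diff$ be non-periodic. Its centralizer $Z(h)$ is abelian, and one of the following cases occurs (see \cite[\S2]{Bi}, and \cite{Ba,Ec} for the alternative in the second case).
\begin{enumerate}
\item[(L)] The germ $h$ is linearizable, and $Z(h)\simeq\C^*$ consists of the linear maps in a linearizing coordinate.
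\item[(R)] The multiplier $h'(0)$ is a root of unity. The elements of $Z(h)$ tangent to the identity form a subgroup of finite index, which is either infinite cyclic or the complex flow of a holomorphic vector field.
\item[(C)] The germ $h$ is not linearizable and $h'(0)$ is not a root of unity. The multiplier embeds $Z(h)$ in $\mathbb U(1)$.
\end{enumerate}
In case (C) the image contains no Diophantine rotation: otherwise Siegel's theorem would linearize an element of $Z(h)$ of infinite order, and $h$ with it. The image is thus a proper subgroup of $\mathbb U(1)$, hence totally disconnected.

Let $\mathfrak z(h)$ be the space of holomorphic vector fields whose flow lies in $Z(h)$. It is a line in case (L) and in the flow case of (R), and then $Z(h)/\exp\mathfrak z(h)$ is finite. Otherwise it is zero. Every holomorphic family in $Z(h)$ over $(P,t_0)$ has the form
\begin{equation}\label{log}
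g(t)=g(t_0)\exp v(t),\qquad v:(P,t_0)\to(\mathfrak z(h),0)\ \text{holomorphic}.
\end{equation}
Indeed, assume $g(t_0)=\mathrm{id}$. In case (L), $v$ is the logarithm of the multiplier. In case (R) the germs $g(t)$ are tangent to the identity. For a flow, $v(t)$ is then read on one Taylor coefficient of $g(t)$; for a cyclic group, $g$ is constant by countability. In case (C) the multiplier is holomorphic of modulus one, so $g$ is again constant.

For a red corner $s$ let $V_s$ be the space of germs at $s$ of holomorphic vector fields whose flow preserves $\F^\sharp$, modulo those tangent to $\F^\sharp$. For either branch $D$, projection to a transversal is a linear injection $V_s\to\mathfrak z(h_{D,s})$. It is onto: extend a flow by Lemma~\ref{loc}(a), with time as parameter, and differentiate at time zero. The time-one flow defines a morphism $\exp:V_s\to S_s$, which corresponds under \eqref{Ss} to the exponential of $\mathfrak z(h_{D,s})$. Put $V=\bigoplus_sV_s$.

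For a component $D$ containing a red corner, let $Z_D$ be the centralizer of $H_D$, that is, the group of transverse automorphisms of $\F$ along $D$. Let $W_D$ be the space of vector fields whose flow lies in $Z_D$. For each red $s\in D$ we have natural maps $Z_D\to S_s$ and $W_D\to V_s$. Put $Z=\prod_DZ_D$ and $W=\bigoplus_DW_D$. All these groups are abelian. Define
\[
\partial:Z\to S,\quad(\partial a)_s=a_D^{-1}a_{D'},\qquad\qquad
\delta:W\to V,\quad(\delta w)_s=w_{D'}-w_D .
\]
The map $\delta$ is linear and $\partial\circ\exp=\exp\circ\,\delta$.

Replacing a frame $c$ by $c\circ a$ multiplies its cocycle by $\partial a$, also when $a$ depends holomorphically on $t$. So a marked foliation $\G$ of type $\F$ has a well defined class
\[
\kappa(\G)\in S/\partial Z .
\]

\begin{lema}\label{kappa}
Two marked foliations of type $\F$ are \Cex-conjugated if and only if they have the same class $\kappa$.
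\end{lema}

\begin{proof}
An excellent conjugacy transports frames, by Remark~\ref{exc}. It preserves their cocycles, because it is holomorphic at the red corners. Conversely, if the classes are equal, we can choose frames with the same cocycle and apply Proposition~\ref{crit}.
\end{proof}

Choose a linear complement $\C^\tau$ of $\delta W$ in $V$, and set
\[
\bD=S/(\partial Z\cdot\exp V),\qquad \Gamma=\{z\in\C^\tau:\exp z\in\partial Z\},\qquad \U=\C^\tau\times\bD .
\]
Choose any set-theoretic section $\zeta:\bD\to S$ and define
\[
\sigma:\U\to S,\qquad\sigma(z,d)=\zeta(d)\exp z .
\]
Since $\exp\delta W\subset\partial Z$, the map $\sigma$ induces a bijection
\begin{equation}\label{bij}
\U/\Gamma\overset{\sim}{\longrightarrow}S/\partial Z .
\end{equation}

\begin{lema}\label{groups}
The group $\bD$ is a quotient of a finite product of totally disconnected subgroups of $\mathbb U(1)$, and $\Gamma$ is finitely generated.
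\end{lema}

\begin{proof}
The group $\bD$ is a quotient of $\prod_sS_s/\exp V_s$. In cases (L) and (R) a factor is finite abelian, hence a product of finite subgroups of $\mathbb U(1)$. In case (C) it is a quotient of a totally disconnected subgroup of $\mathbb U(1)$.

Call a red corner $s$ \emph{mobile} if $V_s\ne0$. We claim that $Z_D/\exp W_D$ is finite whenever $D$ contains a mobile corner $s$. If $H_D$ is abelian, it lies in the abelian group $Z(h_{D,s})$. Then $Z_D=Z(h_{D,s})$ and the claim follows. If $H_D$ is not abelian, it lies in no abelian centralizer, so all elements of $Z_D$ are periodic and the multiplier is injective on $Z_D$. These elements commute with a non-trivial commutator $y+\beta y^{k+1}+\cdots$, $\beta\neq0$. Their multipliers are therefore $k$-th roots of unity, and $Z_D$ is finite.

Let $n\geq1$ be a common multiple of the orders of these finite quotients. Let $z\in\Gamma$, say $\exp z=\partial a$. Choose $w\in W$ such that $\exp w_D=a_D^{\,n}$ whenever $D$ contains a mobile corner. Then
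\[
\exp(nz-\delta w)=1 ,
\]
at mobile corners by the choice of $w$, and at the others because $V_s=0$. So $n\Gamma$ lies in the projection to $\C^\tau$, along $\delta W$, of the kernel of $\exp:V\to S$. This kernel is finitely generated, since each of its factors is an extension of a subgroup of $\langle h_{D,s}\rangle$ by a cyclic group. Hence so is $\Gamma\simeq n\Gamma$.
\end{proof}

\subsection{Construction of the family}

We use the theorem of Nakano and Fujiki \cite{Na,FN}: if a closed smooth hypersurface of a complex manifold is a $\mathbb P^1$-bundle over a manifold $Q$, and its normal bundle has degree $-1$ on the fibers, then the ambient manifold is the blow-up of a complex manifold along a copy of $Q$, with that hypersurface as exceptional divisor.

\begin{prop}\label{constr}
There is a marked equisingular family $\F_\U$ of type $\F$ whose germ at each point of $\U$ has a frame with cocycle $\sigma$.
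\end{prop}

\begin{proof}
Fix $d\in\bD$. At each red corner $s$, represent $\zeta(d)_s$ by a local automorphism, and $z_s\in V_s$ by a vector field depending linearly on $z\in\C^\tau$. Composing the automorphism with the time-one flow of the field gives an automorphism $\theta_s$ of $\F^\sharp\times\C^\tau$, defined near $\{s\}\times\C^\tau$, which represents $\sigma(z,d)_s$.

For each component $D$ of $\E$ take a copy $M_D$ of a thin neighborhood of $D\times\C^\tau$ in the total space of $\F^\sharp\times\C^\tau$. Plumb these pieces together. At a red corner $s$ with ordered branches $D,D'$, identify $m\in M_{D'}$ with $\theta_s(m)\in M_D$. At the other intersection points use the identity. We obtain a germ of foliated manifold along $\E\times\C^\tau$, with a submersion to $\C^\tau$. The neighborhood of each component is unchanged, and so are the intersection numbers, the indices and the holonomies. The inclusions of the pieces $M_D$ give a marking and a frame, whose cocycle is $\sigma(\cdot,d)$.

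Now contract the hypersurfaces $D\times\C^\tau$, in the order opposite to that of the blow-ups reducing $\F$. The intersection numbers being those of $\F$, the Nakano--Fujiki theorem applies at each stage. We end with a manifold, a submersion to $\C^\tau$ and a section. The foliation extends across the section, which has codimension two.

In each fiber the blow-ups form a reduction of singularities. It is minimal, because whether a $(-1)$-curve can be contracted keeping the foliation reduced depends only on a neighborhood of that curve, which is the same as for $\F$. So we have an equisingular family over $\C^\tau\times\{d\}$. Take the disjoint union over $d\in\bD$.
\end{proof}

\subsection{Local and global factorization}

\begin{lema}\label{local}
Let $\G_P$ be a marked family of type $\F$. Let $t_1\in P$ and $u_1\in\U$ be such that $\sigma(u_1)$ represents $\kappa(\G_P(t_1))$. Then there is a holomorphic germ $\lambda:(P,t_1)\to(\U,u_1)$ such that the germs of $\G_P$ and $\lambda^*\F_\U$ at $t_1$ are \Cex-conjugated.
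\end{lema}

\begin{proof}
Take a frame $c$ of $\G_P$ at $t_1$, with cocycle $g$. By \eqref{Ss} and \eqref{log},
\[
g(t)=g(t_1)\exp v(t),\qquad v:(P,t_1)\to(V,0)\ \text{holomorphic}.
\]
Since $V=\C^\tau\oplus\delta W$, we can write $v=\mu+\delta w$ with holomorphic germs $\mu:(P,t_1)\to(\C^\tau,0)$ and $w:(P,t_1)\to(W,0)$. By hypothesis $\sigma(u_1)=g(t_1)\,\partial a$ for some $a\in Z$. The frame $c\circ a\circ\exp(-w)$ has cocycle
\[
g\cdot\partial a\cdot\exp(-\delta w)=\sigma(u_1)\exp\mu=\sigma\circ\lambda,\qquad\text{where }\lambda=u_1+\mu .
\]
This is also the cocycle of a frame of $\lambda^*\F_\U$, and Proposition~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The groups $\bD$ and $\Gamma$ have the required form by Lemma~\ref{groups}. By Proposition~\ref{constr}, $\kappa(\F_\U(u))$ is the class of $\sigma(u)$. So (1) follows from Lemma~\ref{kappa} and the bijection \eqref{bij}.

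In (2), the family $\G_P$ is of type $\F$, since $P$ is connected. Call \emph{lift} a holomorphic map $\lambda$ from an open subset of $P$ to $\U$ such that $\sigma(\lambda(t))$ represents $\kappa(\G_P(t))$ for all $t$. If $\G_P$ and $\lambda^*\F_\U$ are \Cex-conjugated near each point, then $\lambda$ is a lift, by Lemma~\ref{kappa}. So Lemma~\ref{local} provides a local lift through every admissible value $u_1$, at every point $t_1$.

By \eqref{bij}, two lifts on a connected open set have the same component in $\bD$, and their difference takes values in $\Gamma$. This difference is continuous and $\Gamma$ is countable, so it is constant. Therefore every germ of lift is one of those given by Lemma~\ref{local}, and the germs of lifts form a principal $\Gamma$-covering of $P$.

The monodromy of this covering is a morphism $H_1(P,\Z)\to\Gamma$, hence trivial. So there is exactly one lift $\lambda:P\to\U$ with $\lambda(t_0)=u_0$. Its germs are given by Lemma~\ref{local}, which proves (2).
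\end{proof}

\section{Tame foliations}\label{tame}

A subgroup of $\Diff$ is \df{topologically rigid} if every orientation preserving topological conjugacy from it to a subgroup of $\Diff$ is holomorphic. A generalized curve of finite type is \df{tame} if it satisfies two more conditions:
\begin{enumerate}
\item[(NC)] each connected component of the union of the invariant components contains a component $D$ with $\operatorname{card}(D\cap\Sigma)\ne2$;
\item[(TR)] if a cut-component has a vertex $D$ with $\operatorname{card}(D\cap\Sigma)\ge3$, then it has a vertex whose holonomy group is topologically rigid.
\end{enumerate}
These conditions depend only on the SL-type. We need them only for the following result, which we state in the form used in \cite[\S4.1]{MMS3}.

\begin{teo}[{\cite[Theorem A and Appendix]{MMS1}, extending \cite{MM1}}]\label{excellence}
If a generalized curve satisfying {\rm(NC)} and {\rm(TR)} is \Ctop-conjugated to another generalized curve, then the two germs are \Cex-conjugated.
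\end{teo}

\begin{proof}[Proof of Theorem~\ref{A}]
Take the family $\F_\U$ of Theorem~\ref{B}. All its fibers are tame.

(1) A germ with the same SL-type as $\F$ has a marking of type $\F$, and Theorem~\ref{B}(1) applies.

(2) Theorem~\ref{excellence} gives an excellent conjugacy from $\F_\U(u_0)$ to $\G_P(t_0)$. We use it to transport the marking of $\F_\U(u_0)$. As $P$ is simply connected, this marking extends to $\G_P$ and $H_1(P,\Z)=0$. Theorem~\ref{B}(2) provides $\lambda$.

(3) The group $\Gamma$ is finitely generated and torsion free, so $\Gamma\simeq\Z^p$. It acts on $\U$ by translations. Let $\mathbf I\subset\mathrm{Mcg}(\F)$ be the subgroup of classes that satisfy (SL2) and (SL3). It acts on the \Cex-conjugacy classes of marked foliations of type $\F$ by
\[
\varphi\star[\G,f]=[\G,f\circ\varphi^{-1}],
\]
and hence on $\U/\Gamma$, by Theorem~\ref{B}(1).

This action changes only the marking, so two parameters in one orbit give \Ctop-conjugated fibers. Conversely, let $(\G_1,f_1)$ and $(\G_2,f_2)$ be marked fibers with $\G_1$ and $\G_2$ \Ctop-conjugated. Let $\Phi$ be the lift to the reductions of an excellent conjugacy from $\G_1$ to $\G_2$, given by Theorem~\ref{excellence}. By Remark~\ref{exc}, the class of $\varphi=f_2^{-1}\circ\Phi\circ f_1$ belongs to $\mathbf I$, and $\Phi$ shows that $\varphi\star[\G_1,f_1]=[\G_2,f_2]$. The last assertion holds because $\Gamma$ and $\mathbf I$ are countable.
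\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} I.~N.~Baker, \textit{Fractional iteration near a fixpoint of multiplier 1}, J. Austral. Math. Soc. \textbf{4} (1964), 143--148.

\bibitem{Bi} K.~Biswas, \textit{Maximal abelian torsion subgroups of $\Diff$}, arXiv:0903.2396.

\bibitem{CS} C.~Camacho and P.~Sad, \textit{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. \textbf{115} (1982), 579--595.

\bibitem{Ec} J.~\'Ecalle, \textit{Th\'eorie it\'erative: introduction \`a la th\'eorie des invariants holomorphes}, J. Math. Pures Appl. \textbf{54} (1975), 183--258.

\bibitem{FN} A.~Fujiki and S.~Nakano, \textit{Supplement to ``On the inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci. \textbf{7} (1971/72), 637--644.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \textit{Lectures on analytic differential equations}, Grad. Stud. Math. \textbf{86}, Amer. Math. Soc., 2008.

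\bibitem{MM1} D.~Mar\'in and J.-F.~Mattei, \textit{Monodromy and topological classification of germs of holomorphic foliations}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 405--445.

\bibitem{MM2} D.~Mar\'in and J.-F.~Mattei, \textit{Topology of singular holomorphic foliations along a compact divisor}, J. Singul. \textbf{9} (2014), 122--150.

\bibitem{MMS1} D.~Mar\'in, J.-F.~Mattei and \'E.~Salem, \textit{Topological moduli space for germs of holomorphic foliations}, Int. Math. Res. Not. (2020); arXiv:1705.05258.

\bibitem{MMS2} D.~Mar\'in, J.-F.~Mattei and \'E.~Salem, \textit{Topological moduli space for germs of holomorphic foliations II: universal deformations}, arXiv:2105.12688.

\bibitem{MMS3} D.~Mar\'in, J.-F.~Mattei and \'E.~Salem, \textit{Topological moduli space for germs of holomorphic foliations III: complete families}, Trans. Amer. Math. Soc. (2024); arXiv:2201.07479.

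\bibitem{MaMo} J.-F.~Mattei and R.~Moussu, \textit{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{13} (1980), 469--523.

\bibitem{Na} S.~Nakano, \textit{On the inverse of monoidal transformation}, Publ. Res. Inst. Math. Sci. \textbf{6} (1970/71), 483--502.

\end{thebibliography}

\end{document}
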